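\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{The Existence Threshold for Doubly Periodic\\ Chern--Simons Vortices in the Gudnason Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Chern--Simons vortex equations of the Gudnason model over a flat torus, for any number of unknowns and any ratio of the two coupling parameters $\alpha,\beta$. Let $n(p,r)$ count the vortices within distance $r$ of a vortex $p$, and put $\rho=\max_p\inf_{r>0}n(p,r)/r$. There are at least two nonpositive solutions when $\min\{\alpha,\beta\}\ge C\rho$, and none when $\min\{\alpha,\beta\}<c\rho$. The constants depend only on the rank of the gauge group. For the system of two equations, the nonexistence statement covers all solutions. As a by-product, the critical parameter of the Abelian Chern--Simons--Higgs equation is shown to lie between two absolute multiples of $\rho^2$.
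\end{abstract}

\section{Introduction}

Vortices carrying both electric and magnetic charge arise in the self-dual Chern--Simons--Higgs theory of Hong, Kim, and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW}. They are described by
\begin{equation}\label{ab}
\Delta w=\lambda\re^w(\re^w-1)+4\pi\sum_{s=1}^N\delta_{p_s}.
\end{equation}
Over the plane, solutions vanishing at infinity exist for every $\lambda>0$ \cite{Wang,SY}. Over a doubly periodic domain $\Omega$, Caffarelli and Yang \cite{CY} found a critical value $\lambda_c\ge16\pi N/|\Omega|$ such that \eqref{ab} is solvable for $\lambda>\lambda_c$ and not for $\lambda<\lambda_c$. Tarantello \cite{T} obtained a second solution for $\lambda>\lambda_c$.

The periodic theory of non-Abelian systems rests mainly on constrained minimization. Two solutions at sufficiently large coupling were found by Nolasco and Tarantello \cite{NT} for $SU(3)$, by Han and Tarantello for groups of rank two \cite{HT1} and for $SU(4)$, $SU(5)$, $SU(6)$ \cite{HT2}, and by Chen, Han, Lozano, and Schaposnik \cite{CHLS} for a model with flavor. The existence of one solution in higher rank is treated in \cite{HY,HLY}. The coupling matrices in these works have nonpositive off-diagonal entries. Han and Huang \cite{HH} allow small entries of the other sign in a $2\times2$ system.

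The model of Gudnason \cite{G1,G2} leads to $M+1$ equations with two independent parameters $\alpha,\beta>0$. Han, Lin, Tarantello, and Yang \cite{HLTY} studied these equations over the plane and over a torus. Their periodic theorem, which is the closest earlier result, assumes $M=1$ and $\beta>\alpha$. It gives the necessary condition $\alpha\beta|\Omega|\ge8\pi N$. It also gives two solutions if $\beta/\alpha$ is bounded and $\alpha$ exceeds an unspecified constant, which depends on this bound, the torus, and the vortices. The case $M\ge2$ is left there as an open problem. It involves $2M$ exponentials in $M+1$ unknowns, and so lies outside the Cartan-type systems mentioned above.

Here we settle that problem and remove both restrictions on $\beta/\alpha$. We also replace the requirement of large coupling by an explicit condition on the vortex distribution, and prove matching nonexistence results. The proofs use the maximum principle and degree theory instead of minimization.

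Section 2 recalls the model and Section 3 states the results. Existence is proved in Section 4 and nonexistence in Section 5. Section 6 records what remains open.

\section{The Gudnason model}

The model is an $\mathcal N=2$ supersymmetric Chern--Simons--Higgs theory with gauge group $U(1)\times SO(2M)$ or $U(1)\times USp(2M)$, in which each factor has its own Chern--Simons coupling. Under the diagonal ansatz of \cite{G2,HLTY}, the normalized squared moduli of the $2M$ Higgs components are
\[
a_j=\re^{u+u_j},\qquad b_j=\re^{u-u_j},\qquad j=1,\dots,M.
\]
We write
\[
S_j=a_j+b_j,\qquad D_j=a_j-b_j,\qquad S=\sum_{j=1}^MS_j,\qquad \sigma=\frac\alpha M(2M-S).
\]
The self-dual equations, as normalized in \cite[Section 3]{HLTY}, are
\begin{align}
\Delta u&=F_0+\mu,& F_0&=\frac\alpha M\Big(\beta\sum_{j=1}^M D_j^2-\sigma S\Big),\label{e1}\\
\Delta u_j&=F_j+\mu_j,& F_j&=\beta D_j(\beta S_j-\sigma),\quad j=1,\dots,M.\label{e2}
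\end{align}
The parameters $\alpha$ and $\beta$ are inversely proportional to the Abelian and non-Abelian Chern--Simons couplings. The sources are
\[
\mu_j=4\pi\sum_{p\in Z}m_j(p)\delta_p,\qquad \mu=\sum_{j=1}^M\mu_j,
\]
where $Z$ is the set of vortex points, the $m_j(p)$ are nonnegative integers, and $m(p)=\sum_jm_j(p)\ge1$. For a solution, $u-2m(p)\ln|x-p|$ and $u_j-2m_j(p)\ln|x-p|$ are smooth near $p$.

\section{Doubly periodic vortices and existence theorems}

Let $\Omega=\R^2/\Gamma$ be a flat torus containing $N\ge1$ vortices, counted with the multiplicities $m(p)$. We identify sets and functions on $\Omega$ with their periodic lifts. Counting points in $\R^2$, define
\begin{equation}\label{rho}
n(x,r)=\sum_{p\in Z,\ |p-x|\le r}m(p),\qquad \rho(Z)=\max_{p\in Z}\ \inf_{r>0}\frac{n(p,r)}r .
\end{equation}
Put
\[
\omega=\min\{\alpha,\beta\}.
\]
A solution is called \emph{nonpositive} if $u,u_1,\dots,u_M\le0$.

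\begin{theorem}\label{th1}
For each $M\ge1$ there are constants $C_M,c_M>0$ with the following property. For any torus, any vortices, and any $\alpha,\beta>0$ such that
\begin{equation}\label{suff}
\omega\ge C_M\,\rho(Z),
\end{equation}
the system \eqref{e1}--\eqref{e2} has at least two distinct nonpositive solutions. Both satisfy $S\le2M$ and have the quantized integrals
\begin{equation}\label{quant}
\int_\Omega F_0\ud x=-4\pi N,\qquad\int_\Omega F_j\ud x=-\mu_j(\Omega).
\end{equation}
With $d(x)=\operatorname{dist}(x,Z)$, one of them satisfies
\begin{equation}\label{decay}
|u(x)|+\sum_j|u_j(x)|\le C_M\,\re^{-c_M\omega d(x)}\quad\text{whenever } \omega d(x)\ge C_MN .
\end{equation}
For this solution, $\re^{u\pm u_j}\to1$ as $\omega\to\infty$, locally uniformly off $Z$ and in $L^q(\Omega)$ for all $q<\infty$.
\end{theorem}

The next theorem shows that the order of \eqref{suff} is optimal.

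\begin{theorem}\label{th2}
Suppose that \eqref{e1}--\eqref{e2} has a solution over $\Omega$. Then
\begin{equation}\label{area}
\alpha^2|\Omega|\ge4\pi N,\qquad\beta^2|\Omega|\ge\frac{\pi N}{4M^2}.
\end{equation}
Moreover, there is $c_M>0$, depending only on $M$, such that
\begin{equation}\label{nec}
\omega\ge c_M\,\rho(Z)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] the solution is nonpositive;
\item[(b)] $M=1$;
\item[(c)] $\beta\ge\alpha$ and $m_j(p)\le m(p)/2$ for all $j$ and $p$.
\end{enumerate}
\end{theorem}

The condition on the multiplicities in (c) holds, for instance, when $M\ge2$ and $\mu_1=\dots=\mu_M$. Our arguments also apply to the Abelian equation.

\begin{corollary}\label{cor}
There are absolute constants $c,C>0$ such that the critical value for \eqref{ab} satisfies $c\rho(Z)^2\le\lambda_c\le C\rho(Z)^2$, for every torus and every vortex distribution.
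\end{corollary}

To illustrate \eqref{rho}, let $\ell$ be the length of a shortest nonzero vector of $\Gamma$. Discs of radius less than $\ell/2$ embed in $\Omega$, so $\rho(Z)\le2N/\ell$. Hence $\omega\ge2C_MN/\ell$ suffices wherever the vortices are placed. If all of them coincide, then $n(p,r)=N$ for $r<\ell$, and $n(p,r)\ge N(2\lfloor r/\ell\rfloor+1)$ for all $r$. Thus $\rho(Z)=N/\ell$. If instead they form a square grid of simple points on the unit square torus, then $\rho(Z)=\sqrt N$. In particular, a bound of the form $\alpha\beta|\Omega|\ge CN$ is not sufficient for existence, even when $M=1$ and $\beta/\alpha$ is fixed.

We shall use repeatedly that dilating $\Omega$ and $Z$ by a factor $k$ divides $\alpha$, $\beta$, and $\rho(Z)$ by $k$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $M$.

\section{Proof of Theorem \ref{th1}}

We write $\mathbf w=(u,u_1,\dots,u_M)$, $\mathbf F=(F_0,\dots,F_M)$, and $\boldsymbol\mu=(\mu,\mu_1,\dots,\mu_M)$. The identities \eqref{quant} hold for every solution, by integration.

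\subsection{Pointwise estimates}

\begin{lemma}\label{upper}
Let $\Delta\mathbf w=s\mathbf F(\mathbf w)+s'\mathbf w+\boldsymbol\mu$ on $\Omega$, where $s,s'\ge0$, $s+s'>0$, and $\mathbf w$ is continuous after its logarithmic singularities are subtracted. Then $S\le2M$. Consequently
\begin{equation}\label{basic}
0\le\sigma\le2\alpha,\qquad u\le0,\qquad u_j\ge u-\ln 2M .
\end{equation}
\end{lemma}

\begin{proof}
By elliptic regularity, $S\in W^{2,q}(\Omega)$ for all $q<\infty$. Off $Z$ we have
\[
\Delta S\ge s\Big(SF_0+\sum_jD_jF_j\Big)+s'\sum_j(a_j\ln a_j+b_j\ln b_j).
\]
Where $S>2M$ we have $\sigma<0$, so $F_0>0$ and $D_jF_j\ge0$. The last sum is at least $S-2M$, because $t\ln t\ge t-1$. Thus $\Delta S>0$ almost everywhere on $\{S>2M\}$, and testing with $(S-2M)^+$ shows that this set is empty. Finally, \eqref{basic} follows from $2M\re^u\le S$ and $b_j\le S$.
\end{proof}

Our main tool is the linear combination
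\[
P=(1-\theta)u+\theta\sum_ju_j,\qquad\theta=\frac\alpha{\alpha+M\beta}.
\]
Near $p\in Z$ we have $P=2m(p)\ln|x-p|+O(1)$. Since $(1-\theta)\alpha/M=\theta\beta$, we find that $(1-\theta)F_0+\theta\sum_jF_j=-H$, where
\begin{equation}\label{H}
H=2\theta\beta\sum_ja_j(\sigma-\beta D_j)
=2\theta\beta\Big(\sigma\sum_ja_j+\beta\re^{2u}\sum_j(1-\re^{2u_j})\Big).
\end{equation}
Thus every solution satisfies $\Delta P=-H+\mu$. The next estimates are uniform in $\beta/\alpha$.

\begin{lemma}\label{alg}
Consider a point at which $S\le2M$ and all $u_j\le0$.
\begin{enumerate}
\item[(i)] If $P\le-1$, then $H\ge c\,\omega^2\re^{2u}$.
\item[(ii)] If $P\ge u+2$, then $F_0\le-2\alpha^2\re^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both terms on the right of \eqref{H} are nonnegative, and $\theta\beta\ge\omega/(M+1)$. If some $u_j\le-1/(4M)$, the second term gives the claim. Otherwise $u\le(1-\theta)u\le-3/4$, so $S\le2M\re^{-1/2}$ and $\sigma\ge2\alpha(1-\re^{-1/2})$. Since $a_j\ge\re^{u-1/4}\ge\re^{2u}$, the first term gives the claim.

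(ii) The hypothesis says that $\sum_ku_k\ge u+2/\theta$. As $u_j\ge\sum_ku_k$, we get $a_j\le b_j\le\re^{-2/\theta}$. Hence
\[
\sigma\ge2\alpha(1-\re^{-2}),\qquad\beta S\le2\alpha\,\theta^{-1}\re^{-2/\theta}\le2\alpha\re^{-2}.
\]
So $\sigma-\beta S\ge\alpha$, and $F_0\le-\frac\alpha MS(\sigma-\beta S)\le-2\alpha^2\re^u$.
\end{proof}

\subsection{Construction of a barrier}

We group the vortices into clusters by successive merging. The procedure is in the spirit of the vortex ball construction \cite{J,S} and of the doubling argument of Aizenman and Lebowitz for bootstrap percolation \cite{AL}. In place of balls we use sublevel sets of planar Abelian vortices.

\begin{lemma}\label{barrier}
If $\rho(Z)<1/128$, there is a periodic function $\varphi\le-1$, smooth off $Z$, such that
\[
\Delta\varphi\ge-C_1\re^{2\varphi}\ \text{ off }Z,\qquad
\varphi-4m(p)\ln|x-p|\ \text{ is smooth near each }p\in Z,
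\]
and $\varphi(x)=-1$ when $d(x)>64N$. Here $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1: planar solutions.} For a finite subset $A$ of $Z\subset\R^2$, put $|A|=\sum_{p\in A}m(p)$ and $\nu_A=16\pi\sum_{p\in A}m(p)\delta_p$. Let $g(t)=\re^t(1-\re^t)$. By \cite{Wang,SY}, the equation
\begin{equation}\label{planar}
\Delta w=-g(w)+\nu_A\quad\text{in }\R^2
\end{equation}
has a negative solution that decays exponentially at infinity.

Let $G>0$ be the fundamental solution of $1-\Delta$. Set $w_0=0$ and $w_{k+1}=G*(w_k+g(w_k)-\nu_A)$. Since $t+g(t)$ is nondecreasing for $t\le0$, this sequence decreases. By induction, it stays above every negative, exponentially decaying solution belonging to a set $A'\supset A$. Its limit $w_A$ is therefore such a solution of \eqref{planar}, and
\[
w_{A'}\le w_A\quad\text{if }A\subset A'.
\]
The construction commutes with translations by $\Gamma$. By interior estimates, $\nabla w_A$ also decays exponentially.

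We claim that, with an absolute constant $C$,
\begin{equation}\label{grad}
|\nabla w_A|\le C\quad\text{where }w_A\ge-2 .
\end{equation}
On the unit disc about such a point, solve $-\Delta v=g(w_A)$ with zero boundary values. Then $v\ge0$, and $v$ and $\nabla v$ are bounded by absolute constants. By \eqref{planar}, $\re^{w_A-v}=|f|^2$ for a holomorphic function $f$ with $|f|\le1$. At the center $|f'|\le1$, which gives \eqref{grad}.

\emph{Step 2: the size of a cluster.} Let $O_A=\{w_A<-1\}$, a bounded open set containing $A$. Each of its components meets $A$, because $w_A$ is superharmonic off $A$. Integrating $\Delta(\re^{w_A}-w_A)$ over the plane gives the Bogomol'nyi energy identity, and hence
\[
16\pi|A|=\int_{\R^2}\re^{w_A}\big(|\nabla w_A|^2+(1-\re^{w_A})^2\big)\ud x\ge\int_{\R^2}\big|\nabla(1-\re^{w_A})^2\big|\ud x .
\]
Along any line meeting $O_A$, the variation of $(1-\re^{w_A})^2$ is at least $2(1-\re^{-1})^2>\pi/4$. By Fubini's theorem, each orthogonal projection of $O_A$ onto a line has measure at most $64|A|$. Thus
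\begin{equation}\label{diam}
\operatorname{diam}O_A\le64|A|\quad\text{if $O_A$ is connected.}
\end{equation}

\emph{Step 3: merging.} Let $\mathcal C$ be the smallest family that contains the one-point subsets of $Z$, and contains $A'\cup A''$ whenever $A',A''\in\mathcal C$ and $O_{A'}\cap O_{A''}\ne\emptyset$. We claim that for each $A\in\mathcal C$ the set $O_A$ is connected, and some $p\in A$ satisfies
\begin{equation}\label{chain}
n(p,r)\ge r/128\quad\text{for }0<r\le128|A| .
\end{equation}
This is clear for one-point sets. Let $A=A'\cup A''$ be as above, where the claim holds for $A'$ and $A''$, and $|A'|\ge|A''|$. The connected set $O_{A'}\cup O_{A''}$ lies in $O_A$ and contains $A$, so $O_A$ is connected. Take the point $p$ provided by $A'$. If $128|A'|\le r\le128|A|$, then $r\ge64|A|$, and \eqref{diam} gives $n(p,r)\ge|A|\ge r/128$. This proves the claim.

By hypothesis, each $p\in Z$ has a radius $r_p$ with $n(p,r_p)<r_p/128$. By periodicity these radii may be chosen bounded. So \eqref{chain} bounds $|A|$ on $\mathcal C$, and each point of $Z$ belongs to a member of $\mathcal C$ that is maximal under inclusion. Distinct maximal members have disjoint sets $O_A$, and $\Gamma$ permutes the maximal members.

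If a maximal $A$ contained both $p$ and $p+\gamma$ with $0\ne\gamma\in\Gamma$, then $A=A+\gamma$, which is impossible for a finite set. Hence $|A|\le N$ and $\operatorname{diam}O_A\le64N$.

\emph{Step 4: gluing.} Fix a smooth $\chi$ with $0\le\chi'\le1$, $\chi(t)=0$ for $t\ge-1$, and $\chi(t)=t+3/2$ for $t\le-2$. Note that $t\le\chi(t)\le0$ for $t\le0$. Define
\[
\varphi=-1+\frac12\sum_{A\text{ maximal}}\chi(w_A).
\]
The sum is locally finite and periodic, and at most one term is nonzero at each point. In $O_A\setminus A$, \eqref{grad} gives
\[
2\Delta\varphi=-\chi'(w_A)g(w_A)+\chi''(w_A)|\nabla w_A|^2\ge-C\re^{w_A}\ge-C\re^{2\varphi+2}.
\]
Outside the sets $O_A$ we have $\varphi=-1$ and $\Delta\varphi=0$. The lemma follows.
\end{proof}

\subsection{The first solution}

Dilate so that $\omega=\omega_0$, where $\omega_0$ is a large constant depending only on $M$, fixed below. If $C_M>128\,\omega_0$, then \eqref{suff} gives $\rho(Z)<1/128$. Let $\varphi$ be given by Lemma \ref{barrier}.

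Define background functions on $\Omega$ by $(\Delta-\omega^2)u_j^0=\mu_j$ and $u^0=\sum_ju_j^0$. Write $\mathbf w=\mathbf w^0+\mathbf v$ with $\mathbf v\in\mathcal X=C(\Omega;\R^{M+1})$. We truncate the nonlinearity by setting
\[
\widetilde{\mathbf F}(\mathbf w)=\mathbf F\big(u,\min\{u_1,0\},\dots,\min\{u_M,0\}\big)+(0,u_1^+,\dots,u_M^+).
\]
In the first term, $a_j$ and $b_j$ are replaced by $\min\{a_j,\re^u\}$ and $\max\{b_j,\re^u\}$. So $\mathbf v\mapsto\widetilde{\mathbf F}(\mathbf w)$ maps $\mathcal X$ continuously into itself and is bounded on bounded sets. Since $\mathbf w^0\in L^2$, the maps
\[
T_\tau(\mathbf v)=(\Delta-\omega^2)^{-1}\big(\tau\widetilde{\mathbf F}(\mathbf w)-\omega^2\mathbf w\big),\qquad0<\tau\le1,
\]
are compact on $\mathcal X$. For $0\le t\le1$, the equation $\mathbf v=tT_\tau(\mathbf v)$ reads
\begin{equation}\label{hom}
\Delta\mathbf w=t\tau\widetilde{\mathbf F}(\mathbf w)+(1-t)\omega^2\mathbf w+\boldsymbol\mu .
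\end{equation}
On $\{u_j>0\}$ it gives $\Delta u_j=(t\tau+(1-t)\omega^2)u_j$. Hence $u_j\le0$ by the maximum principle, so $\widetilde{\mathbf F}(\mathbf w)=\mathbf F(\mathbf w)$ and Lemma \ref{upper} applies. In particular, the fixed points of $T_1$ give nonpositive solutions of \eqref{e1}--\eqref{e2}.

For solutions of \eqref{hom}, $\mathbf F(\mathbf w)$ is bounded and $u-\ln2M\le u_j\le0$. Therefore
\begin{equation}\label{L2}
\text{a bound for $u$ in $L^2(\Omega)$ implies a bound for $\mathbf v$ in $\mathcal X$,}
\end{equation}
uniformly in $t$ and $\tau$. Such bounds may depend on all the data.

Consider
\[
\mathcal O=\{\mathbf v\in\mathcal X:\ P>\varphi\ \text{ and }\ u>\varphi-2\ \text{ on }\Omega\setminus Z\}.
\]
Both $P-\varphi$ and $u-\varphi$ tend to $+\infty$ at $Z$. So $\mathcal O$ is open. For $\mathbf v\in\partial\mathcal O$, both inequalities hold in the weak sense, and one of them is an equality at some $x_0\notin Z$.

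\begin{lemma}\label{deg1}
If $\omega_0$ is large enough, then $0\in\mathcal O$, and $\mathbf v\ne tT_1(\mathbf v)$ for all $\mathbf v\in\partial\mathcal O$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
For $\mathbf v=0$ we have $P=u=u^0$. At a nonpositive minimum of $u^0-\varphi$ we would get $-C_1\le\Delta\varphi\le\Delta u^0=\omega^2u^0\le-\omega^2$. This is impossible if $\omega_0^2>C_1$, so $0\in\mathcal O$.

Now let $\mathbf v=tT_1(\mathbf v)\in\partial\mathcal O$. Suppose first that $P(x_0)=\varphi(x_0)$. Then Lemma \ref{alg}(i) and $u\ge\varphi-2$ give, at $x_0$,
\[
-C_1\re^{2\varphi}\le\Delta\varphi\le\Delta P=-tH+(1-t)\omega^2P\le-c\,\omega^2\re^{2\varphi}.
\]
Suppose next that $u(x_0)=\varphi(x_0)-2$. Then $P\ge u+2$ at $x_0$, and Lemma \ref{alg}(ii) gives
\[
-C_1\re^{2\varphi}\le\Delta\varphi\le\Delta u=tF_0+(1-t)\omega^2u\le-c\,\omega^2\re^{2\varphi}.
\]
Both are impossible when $c\,\omega_0^2>C_1$.
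\end{proof}

Solutions of \eqref{hom} in $\mathcal O$ satisfy $\varphi-2\le u\le0$, so they are bounded by \eqref{L2}. For every sufficiently large ball $\mathcal B\subset\mathcal X$ centered at $0$, homotopy invariance of the Leray--Schauder degree gives
\begin{equation}\label{d1}
\deg(I-T_1,\mathcal O\cap\mathcal B,0)=1 .
\end{equation}
This yields a solution in $\mathcal O$.

We prove \eqref{decay} for this solution. On $\{d>64N\}$ we have $-3\le u\le0$. By \eqref{basic}, $|\mathbf w|\le C$ and $a_j,b_j\ge c$ there. On this set the function
\[
E=S-2M-2Mu=\sum_{j,\pm}\big(\re^{u\pm u_j}-1-(u\pm u_j)\big)
\]
is comparable to $|\mathbf w|^2$, and
\begin{align*}
\Delta E&\ge(S-2M)F_0+\sum_jD_jF_j=\sum_j\big[a_j(\sigma-\beta D_j)^2+b_j(\sigma+\beta D_j)^2\big]\\
&\ge c\,\omega^2\Big((2M-S)^2+\sum_jD_j^2\Big)\ge k^2E,
\end{align*}
with $k=k(M)>0$. The last step uses $|D_j|\ge2\re^u|u_j|$ and $2M(1-\re^u)\le2M-S+\sum_j|D_j|$.

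If $d(x)\ge128N$, compare $E(x+y)$ with a multiple of $\cosh ky_1+\cosh ky_2$ on the square $|y_1|,|y_2|\le d(x)/4$. This gives $E(x)\le C\re^{-kd(x)/4}$. Undoing the dilation gives \eqref{decay}. The convergence statements follow from \eqref{decay} and $S\le2M$.

\subsection{The second solution}

We show that the total degree vanishes. Degree counts of this kind have been used for Abelian models in \cite{HL,HS}.

Choose $\tau_0\in(0,1)$ with $\tau_0\alpha^2|\Omega|<4\pi N$. We always have
\begin{equation}\label{F0}
F_0\ge-\frac{\alpha^2}{M^2}(2M-S)S\ge-\alpha^2.
\end{equation}
Integrating the first equation of \eqref{hom} with $t=1$ therefore shows that $T_{\tau_0}$ has no fixed point.

Let $\mathbf v=T_\tau(\mathbf v)$ with $\tau_0\le\tau\le1$, and let $\bar u\le0$ be the mean value of $u$. In this paragraph constants may depend on all the data, but not on $\tau$ or $\mathbf v$. We have $\Delta u=\tau F_0+\mu$ with $F_0$ bounded. So $u-\bar u$ differs by a uniformly bounded function from a fixed potential of $\mu$, which is bounded above and belongs to $L^2$. Since $a_j\le\re^u\le1$, integration of $\Delta P=-\tau H+\mu$ gives
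\[
4\pi N=\tau\int_\Omega H\ud x\le C\int_\Omega\re^u\ud x\le C\re^{\bar u}.
\]
Hence $\bar u$ is bounded, and $\mathbf v$ is bounded by \eqref{L2}.

For large $\mathcal B$ it follows that $\deg(I-T_1,\mathcal B,0)=\deg(I-T_{\tau_0},\mathcal B,0)=0$. By \eqref{d1}, $T_1$ has a fixed point outside $\overline{\mathcal O}$. This is the second solution, and Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}

The first inequality in \eqref{area} follows from \eqref{quant} and \eqref{F0}. Also by \eqref{quant}, $\int_\Omega\sigma S\le\beta\int_\Omega S^2+4\pi NM/\alpha$. Using $\sigma\ge0$ and $|D_j|\le S_j$, we obtain
\[
4\pi N=-\sum_{j=1}^M\int_\Omega F_j\le\beta\int_\Omega\sigma S+\beta^2\int_\Omega S^2\le8M^2\beta^2|\Omega|+4\pi N\frac{M\beta}\alpha .
\]
This gives the second inequality in \eqref{area} if $\beta\le\alpha/(2M)$. Otherwise the second follows from the first.

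To prove \eqref{nec}, we dilate so that $\omega=1$. We must then show that $\rho(Z)\le C$.

\subsection{A growth lemma}

Let $\Psi$ be continuous on $\R^2\setminus Z$. We write $\Delta\Psi\ge f$ at $x$ if there is a $C^2$ function $\psi\le\Psi$ near $x$ with $\psi(x)=\Psi(x)$ and $\Delta\psi(x)\ge f(x)$. For a maximum of smooth functions, it is enough to check the inequality for one function that attains the maximum at $x$. Every function $\Psi$ used below satisfies
\begin{equation}\label{sing}
\Psi(x)\le m(p)\ln|x-p|+O(1)\quad\text{near each }p\in Z .
\end{equation}

\begin{lemma}\label{growth}
Let $B\ge1$ and $K=2200B\re^B$, and suppose that $n(0,r)\ge Kr$ for all $r>0$. Let $h$ be continuous, with $0\le h(t)\le B\min\{1,\re^{t/B}\}$ and $\int_\R h\le B$. Let $1\le R\le\infty$, and let $\Psi$ satisfy \eqref{sing} together with
\[
\Psi(x)\le B(1+|x|),\qquad\Delta\Psi\ge-h(\Psi)-B/R\quad\text{on }\R^2\setminus Z.
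\]
Then $R<\infty$, and $\Psi\le-2BR$ for $|x|\le4R$.
\end{lemma}

\begin{proof}
We prove the following implication for finite $r\in[1,R]$:
\begin{equation}\label{step}
h(\Psi)\le B/r\ \text{ for }|x|\le2r\quad\Longrightarrow\quad\Psi\le-2Br\ \text{ for }|x|\le4r .
\end{equation}
Its hypothesis holds for $r=1$. Its conclusion gives $h(\Psi)\le B\re^{-2r}\le B/(2r)$ for $|x|\le4r$, and so gives the hypothesis for all radii in $[r,2r]$. Hence the conclusion holds for every finite $r\in[1,R]$, which implies the lemma.

Put $L=B\re^B$ and $\Theta(t)=\int_0^t\exp\big(\int_{-\infty}^sh\big)\ud s$. Then $1\le\Theta'\le\re^B$ and $\Theta''=h\Theta'$. For the points $p\in Z$ with $|p|\le r$, choose weights $0\le c_p\le m(p)/2$ whose sum is $Kr/2$. Define
\[
V(x)=\sum_pc_p\ln|x-p|,\qquad f=\Theta(\Psi)-V+\frac Lr|x|^2 .
\]
By \eqref{sing}, $f\to-\infty$ at $Z$. So $f$ attains its maximum over $\{|x|\le16r\}$ at some $x_0\notin Z$.

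Suppose that $|x_0|<16r$, and let $\psi$ touch $\Psi$ from below at $x_0$ as in the definition above. At $x_0$ we have
\begin{equation}\label{max}
\Theta'\nabla\psi=\nabla V-\frac{2L}rx_0,\qquad
0\ge\Theta'\Big(h(\Psi)\big(|\nabla\psi|^2-1\big)-\frac Br\Big)+\frac{4L}r .
\end{equation}
If $|x_0|\le2r$, the right side of the inequality is at least $2L/r$, a contradiction. If $|x_0|>2r$, we use the fact that $(x-p)\cdot x\ge\frac12|x-p|^2$ for $|p|\le|x|$. It shows that the radial derivative of $V$ at $x_0$ is at least $Kr/(4|x_0|)\ge K/64$. Then
\[
|\nabla\psi(x_0)|\ge\re^{-B}(K/64-32L)\ge1,
\]
which again contradicts \eqref{max}.

Therefore $|x_0|=16r$. For $|x|\le4r$, the inequality $f(x)\le f(x_0)$ gives
\[
\Theta(\Psi(x))\le17Lr+256Lr+\frac{Kr}2\ln\frac{5r}{15r}\le-2Lr .
\]
Since $\Theta(t)\ge\re^Bt$ for $t\le0$, this proves \eqref{step}.
\end{proof}

From now on we place the origin at a point where the maximum in \eqref{rho} is attained, so that $n(0,r)\ge\rho(Z)r$ for all $r$. Taking $R=\infty$, with $h$ an exponential cut off above the range of $\Psi$, we obtain for functions satisfying \eqref{sing}:
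\begin{equation}\label{crit}
\Psi\le C\ \text{ and }\ \Delta\Psi\ge-C\re^{\Psi/C}\quad\Longrightarrow\quad\rho(Z)\le C',
\end{equation}
where $C'$ depends only on $C$.

We need one more inequality. Let $\beta\ge\alpha=1$. Since $\sigma\le2$, $S_j\le2\re^u+|D_j|$, and $\beta D_j^2-2|D_j|\ge-1/\beta$, every solution satisfies
\begin{equation}\label{ulow}
\Delta u\ge-4\re^u-1/\beta\quad\text{off }Z .
\end{equation}

\subsection{Nonpositive solutions}

We prove case (a).

\emph{Suppose that $\beta\ge\alpha=1$.} Put $T=\ln\beta$, $y=u+T$, and
\[
\Psi=\max\{3u,\ P-2T\}\le0 .
\]
The first entry attains the maximum exactly when $3y\ge P+T$. Since $M\theta\le1/\beta$ and $T/\beta\le1$, \eqref{basic} gives
\[
(1+1/\beta)y-1-\ln2M\le P+T\le y^++1 .
\]
Where $\Psi=3u$, it follows that $y\ge-1-\ln2M$. Then $1/\beta\le C\re^u$, and $\Delta u\ge-C\re^u$ by \eqref{ulow}. Where $\Psi=P-2T$, it follows that $y\le1/2$, and \eqref{H} gives $H\le2\re^u(2+\beta\re^u)\le C\re^u$. In both cases $\Delta\Psi\ge-C\re^u\ge-C\re^{\Psi/3}$, and \eqref{crit} applies.

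\emph{Suppose that $\alpha\ge\beta=1$.} Put $q=\sum_ju_j$ and $\Psi=\max\{\Psi_1,\Psi_2\}$, where
\[
\Psi_1=\frac P\theta+3M^2\sum_j\re^{u_j},\qquad\Psi_2=(2M+1)q+3M^3+2M .
\]
Since $P/\theta=q+Mu/\alpha$, we have $\Psi\le C$ and
\begin{equation}\label{P1}
q+Mu\le\Psi_1\le q+3M^3 .
\end{equation}

Where $\Psi_1\ge\Psi_2$, \eqref{P1} gives $q\le-1$. So some $u_j\le-1/M$, and $\sum_j(1-\re^{2u_j})\ge2/(3M)$. Moreover, $H/\theta\le2M\re^u(\sigma+1)$ and $\re^{u_j}F_j=\re^u(1-\re^{2u_j})(\sigma-S_j)$. Therefore
\[
\Delta\Psi_1\ge-2M\re^u(\sigma+1)+3M^2\re^u\Big(\frac{2\sigma}{3M}-2M\Big)=-(2M+6M^3)\re^u .
\]
By \eqref{basic} and \eqref{P1}, $\re^u\le C\re^{\Psi_1/(2M)}$.

Where $\Psi_2\ge\Psi_1$, \eqref{P1} gives $u\le2q+C$. Hence $a_j\le b_j\le\re^{u-q}\le C\re^q$. As $F_j=|D_j|(\sigma-S_j)\ge-S_j^2$, we obtain
\[
\Delta\Psi_2\ge-C\re^{q}\ge-C\re^{\Psi_2/(2M+1)}.
\]
Again \eqref{crit} applies, and (a) is proved.

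\subsection{Solutions of arbitrary sign}

First let $M=1$ and $\beta\le\alpha$, and drop the index from $a_1,b_1,D_1$. We show that every solution is nonpositive. Off $Z$, the function
\[
Q=\beta u-\alpha u_1=\tfrac12\big[(\alpha+\beta)\ln b-(\alpha-\beta)\ln a\big]
\]
satisfies $\Delta Q=-2\alpha\beta\, b\,(\beta D+\sigma)$. It tends to $+\infty$ at $Z$ if $\alpha>\beta$, and it is smooth on $\Omega$ if $\alpha=\beta$. Also $b>0$ everywhere. At a minimum point of $Q$ we thus have
\[
0\ge\beta D+\sigma\ge\beta(D+2-S)=2\beta(1-b).
\]
So $b\ge1$ there, and $a\le1$ because $S\le2$. Hence $Q\ge0$ everywhere, and $\alpha u_1\le\beta u\le0$. Case (a) now applies.

It remains to treat (b) and (c) when $\beta\ge\alpha=1$.

\begin{lemma}\label{two}
In these cases there are a number $T\in[0,2\ln\beta]$, a constant $C_2=C_2(M)$, and a function $\Psi$ satisfying \eqref{sing}, such that
\begin{enumerate}
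\item[(i)] $\Psi\le T+C_2$;
\item[(ii)] $\Delta\Psi\ge-C_2\re^{(\Psi-T)/2}-C_2\re^\Psi\mathbf 1_{\{\Psi\le C_2\}}$;
\item[(iii)] $\Delta\Psi\ge5$ wherever $\beta\re^u\le1$ and $\Psi\ge C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), put
\[
X=\frac{1+\beta}2\,a,\qquad Y=\frac{1+\beta}2\,b,\qquad\gamma=\frac{\beta-1}{\beta+1},\qquad T=2\ln\frac{1+\beta}2,
\]
and let $\Psi=\max\{\ln X,\ln XY\}$. Since $a\le2$ and $\ln XY=2u+T$, (i) holds. The equations give
\begin{align*}
\Delta\ln X&=4X(X-\gamma Y-1)-4\gamma Y(Y-\gamma X-1),\\
\Delta\ln XY&=\frac8{1+\beta}\big(X^2+Y^2-2\gamma XY-X-Y\big).
\end{align*}
Where $Y\le1$, we have $\Psi=\ln X$ and $\Delta\Psi\ge4X(X-2)$. Where $Y>1$, we have $\Psi=\ln XY$ and
\[
(X-Y)^2-X-Y\ge\max\big\{-3XY,\ -\tfrac14-2\sqrt{XY}\big\}\ge-3\sqrt{XY}.
\]
So $\Delta\Psi\ge-12\re^u=-12\re^{(\Psi-T)/2}$ there, and (ii) follows. If $\beta\re^u\le1$, then $XY\le1$. If also $\Psi\ge\ln3$, then $Y<1$ and $X\ge3$, which gives (iii).

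In case (c), put $W=\beta S$, $\Psi=\ln W$, and $T=\ln\beta$. The hypothesis on the multiplicities gives \eqref{sing}, and $S\le2M$ gives (i). Since $\ln S$ is a convex function of $\mathbf w$,
\[
\Delta\Psi\ge F_0+\frac1S\sum_jD_jF_j\ge-\frac{2S}M+\frac1W\sum_j(\beta D_j)^2(\beta S_j-2).
\]
The last term is at least $-2W$. Choose $k$ with $S_k$ largest. Then $|D_k|$ is also largest, since $S_j^2-D_j^2=4\re^{2u}$ for all $j$. So the last term is also at least
\[
\frac{(\beta D_k)^2}W\Big(\frac WM-2M\Big),
\]
which is nonnegative for $W\ge2M^2$. As $S=\re^{\Psi-T}\le2M$, this proves (ii). If $\beta\re^u\le1$, then $\beta|D_k|\ge W/M-2$, and (iii) follows.
\end{proof}

Suppose now that $\rho(Z)$ exceeds a sufficiently large constant depending only on $M$. By \eqref{ulow}, Lemma \ref{growth} applies to the function $u\le0$ with $R=\beta$. It gives $u\le-2\beta$, and hence $\beta\re^u\le1$, for $|x|\le4\beta$.

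Let $\Psi$ be as in Lemma \ref{two}. Fix $x_1$ with $|x_1|\le2\beta$, and maximize $\Psi(x)-|x-x_1|^2$ over $|x-x_1|\le2\beta$. At an interior maximum, (iii) forces $\Psi<C_2$. On the boundary, (i) bounds the function by $C_2+2\ln\beta-4\beta^2\le C_2$. Thus $\Psi(x_1)\le C_2$. For $|x_1|>2\beta$, (i) gives $\Psi(x_1)\le C_2+|x_1|$. Consequently
\[
\Psi(x)\le C_2+|x|\quad\text{on }\R^2\setminus Z .
\]

Choose a continuous $\eta$ with $0\le\eta(t)\le\re^{t/2}$, equal to $\re^{t/2}$ for $t\le C_2$ and to $0$ for $t\ge C_2+1$. By (i) and (ii),
\[
\Delta\Psi\ge-h(\Psi),\qquad h(t)=C\big(\eta(t)+\eta(t-T)\big).
\]
Since $T\ge0$, this $h$ satisfies the hypotheses of Lemma \ref{growth} with a constant $B$ that does not depend on $T$. That lemma, with $R=\infty$, gives a contradiction. Theorem \ref{th2} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{ab} is solvable, dilate so that $\lambda=1$. The solution satisfies $w\le0$ by the maximum principle, and $\Delta w\ge-\re^w$. By \eqref{crit}, $\rho(Z)$ is at most an absolute constant. This gives the lower bound for $\lambda_c$.

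For the upper bound, dilate so that $\rho(Z)=1/129$, and let $\lambda\ge C_1$. The function $\varphi$ of Lemma \ref{barrier} satisfies $\re^\varphi\le1-\re^\varphi$. Hence $\Delta\varphi\ge\mu-\lambda g(\varphi)$ in the sense of distributions, where $g(t)=\re^t(1-\re^t)$. The iteration
\[
w_0=0,\qquad w_{k+1}=(\lambda-\Delta)^{-1}\big(\lambda w_k+\lambda g(w_k)-\mu\big)
\]
on $\Omega$ decreases and stays above $\varphi$. Its limit solves \eqref{ab}.
\end{proof}

\section{Summary and comments}

The doubly periodic Gudnason equations have at least two solutions, for every $M$ and every ratio $\beta/\alpha$, once $\min\{\alpha,\beta\}$ exceeds a constant multiple of $\rho(Z)$. For each torus and each vortex distribution, this condition is optimal up to a factor depending only on $M$. Optimality holds among all solutions when $M=1$, and among nonpositive solutions for every $M$.

Two questions are not answered here. First, we have not shown that a single critical curve in the $(\alpha,\beta)$-plane separates existence from nonexistence, as $\lambda_c$ does for \eqref{ab}. Second, let $M\ge2$ and consider solutions in which some $u_j$ takes positive values. Outside case (c) we have proved only the necessary condition \eqref{area} for them, and we do not know whether \eqref{nec} always holds.

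\end{document}
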